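\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newenvironment{cpf}{\begin{trivlist}\item[]{\em Proof of claim.}}{$\diamond$\end{trivlist}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{New upper and lower bounds on the diameter of lattice polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the diameter of a $d$-dimensional lattice polytope in $[0,k]^n$ by $(k-1)d$ for $k\ge4$, and by $(11k+1)d/12$ for $k\ge 3$.
For fixed $d$ we prove the bound $O(k^{d/(d+1)})$, which is tight up to a constant factor.
We also construct lattice polytopes in $[0,k]^d$ of diameter larger than $(k+1)d/2$, and so disprove a conjecture of Deza, Manoussakis and Onn.
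\end{abstract}

\section{Introduction}

The vertices and edges of a polytope $P$ form a graph, called its \emph{$1$-skeleton}.
We write $\delta(u,v)$ for the distance between two vertices in this graph, and $\delta(P)$ for the largest such distance, the \emph{diameter} of $P$.
A \emph{$(0,k)$-polytope} is a polytope with vertices in $\{0,\dots,k\}^n$.
These polytopes arise from integer programs with bounded variables and, after scaling, from linear relaxations whose vertices have a small common denominator.
We study $\delta_k^d$, the largest diameter of a $(0,k)$-polytope of dimension at most $d$.

Naddef~\cite{Nad} proved that $\delta_1^d=d$, and Kleinschmidt and Onn~\cite{KO} that $\delta_k^d\le kd$.
Del Pia and Michini~\cite{DM} lowered this to $\lfloor (k-\frac12)d\rfloor$ for $k\ge2$, which is exact for $k=2$.
The best bounds we know of are due to Deza and Pournin~\cite{DP}: $kd-\lceil 2d/3\rceil$ for $k\ge3$, and $kd-\lceil 2d/3\rceil-(k-2)$ for $k\ge4$ (see~\cite{Bla26} for a recent account).
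All these bounds are $(1-o(1))kd$ when $k$ and $d$ both grow, and all are linear in $k$ when $d\ge2$ is fixed.

Our main result improves the coefficient of $d$ for every $k\ge4$, the constant in front of $kd$, and the exponent of $k$.

\begin{theorem}\label{th:main}
The diameter of a $d$-dimensional $(0,k)$-polytope is at most
\begin{enumerate}
\item[(i)] $(k-1)d$, if $k\ge4$;
\item[(ii)] $\frac{11k+1}{12}\,d$, if $k\ge3$;
\item[(iii)] $C_d\,k^{d/(d+1)}$, where $C_d$ depends only on $d$.
\end{enumerate}
\end{theorem}

Bound (i) is smaller than that of~\cite{DP} for $d\ge3(k-1)$, and (ii) is smaller than (i) for $k\ge14$.
Deza, Pournin and Sukegawa~\cite[Theorem 1.1]{DPS} showed that, for fixed $d\ge 2$, the largest diameter of a lattice zonotope in $[0,k]^d$ is asymptotic to a positive constant times $k^{d/(d+1)}$.
Hence (iii) answers, in every fixed dimension, the question on the growth of $\delta_k^d$ raised in~\cite{DM}.

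\begin{corollary}
For every fixed $d\ge2$, we have $\delta_k^d\in\Theta(k^{d/(d+1)})$.
\end{corollary}

It is natural to ask whether the constant $\frac{11}{12}$ can be replaced by $\frac12$.
A lattice zonotope in $[0,k]^d$ has diameter at most $(k+1)d/2$, because the $\ell_1$-norms of its pairwise non-parallel generators sum to at most $kd$, and at most $d$ of them have norm one.
Deza, Manoussakis and Onn~\cite{DMO} attained $\lfloor(k+1)d/2\rfloor$ for $k\le 2d-1$.
They conjectured that $\delta_k^d\le\lfloor(k+1)d/2\rfloor$ for all $d$ and $k$, and that $\delta_k^d$ is always attained by a zonotope.
The conjecture is known to hold for $k\le2$, for $d\le2$, and in several small cases~\cite{CD,DDGP,DP}.
We show that both of its parts are false.

\begin{theorem}\label{th:lower}
For $k=54$ and $d=26659$ we have $\delta_k^d>\lfloor(k+1)d/2\rfloor$.
Moreover, there is an absolute constant $C$ such that, for all $k\ge54$ and $d\ge Ck$,
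\[
\delta_k^d\ \ge\ \Big(\frac{k+1}{2}+10^{-5}k\Big)d .
\]
\end{theorem}

The proof of (i) develops the induction of~\cite{DM,DP}, which is driven by the sum of the two vertices to be joined.
For (ii) and (iii) we move an objective vector along a polygonal curve and follow the optimal vertex.
This is the shadow vertex method~\cite{GS}, which was applied to lattice polytopes in~\cite{Bla23}.
One of our curves is a tropical line segment~\cite{DS}, and the others are random, in the spirit of~\cite{BC,DH,KS}.
The construction for Theorem~\ref{th:lower} is explicit.
It combines segments $[0,e^i+e^j]$, as used in~\cite{DMO}, with a convex function of nine variables.

Theorem~\ref{th:main} is proved in Section~\ref{sec:upper}, and Theorem~\ref{th:lower} in Section~\ref{sec:lower}.

\section{Proof of the upper bounds}\label{sec:upper}

We write $cx$ for the scalar product, $\|\cdot\|$ for the Euclidean norm, $e^i$ for the $i$-th unit vector, $\one_S$ for the indicator vector of $S$, and $\one$ for the all-ones vector.

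If a polytope satisfies an equation $ax=\beta$ with $a_i\neq0$, then deleting the $i$-th coordinate maps it onto an affinely equivalent polytope.
Repeating this gives the following fact.

\begin{lemma}[{\cite[Lemma 1]{DM}}]\label{lem:full}
Every $d$-dimensional $(0,k)$-polytope has the $1$-skeleton of a full-dimensional $(0,k)$-polytope in $\R^d$.
\end{lemma}

Throughout this section, $P$ is therefore a lattice polytope in $[0,k]^d$, although we do not assume it to be full-dimensional.
To \emph{reflect} a coordinate is to replace $x_i$ by $k-x_i$.
Let $h(c)=\max\{cx:x\in P\}$, and let $x(c)$ be the maximizer when it is unique.

A \emph{wall} is the normal cone of an edge of $P$.
A segment $\gamma(t)$ is in \emph{general position} if $x(\cdot)$ is defined at its endpoints, and it avoids the normal cones of all faces of dimension at least two.
Almost every translate of a segment is in general position.
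Along such a segment, $x(\gamma(t))$ runs through a path in the $1$-skeleton, with one step for each wall crossed.
We record a \emph{crossing} by its time $t$ and its \emph{edge vector} $g$, which is the new vertex minus the old one.
Then $g$ is integral, $\gamma(t)g=0$ and $\dot\gamma g>0$.
In particular, different crossings of one segment have non-parallel edge vectors.

We call $c$ \emph{generic} if its entries are linearly independent over $\mathbb Q$.
In this case $c$ has a unique maximizer over every face of $P$.
Moreover, if $a$ is integral, the maximizer of $c+ta$ over any face changes only along edges as $t$ varies.

The next lemma is a parametric form of~\cite[Lemma 2]{DM}.

\begin{lemma}\label{lem:ray}
Let $a$ be integral and $t\ge0$. If $u=x(c)$ and $v=x(c+ta)$, then $\delta(u,v)\le a(v-u)$.
\end{lemma}

\begin{proof}
Translate the segment slightly into general position. Each crossing has $ag\ge1$.
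\end{proof}

\begin{lemma}\label{lem:sweep}
Let $u=x(c)$ and $v=x(c')$, where $c\le c'$, and let $S=\{i:c_i<c'_i\}$.
Then $\delta(u,v)\le\sum_{i\in S}v_i$ and $\delta(u,v)\le\sum_{i\in S}(k-u_i)$.
\end{lemma}

\begin{proof}
As $t$ decreases from $+\infty$ to $0$, the componentwise maximum of $c$ and $c'-t\one$ moves from $c$ to $c'$.
It follows segments with directions $\one_{S_1},\dots,\one_{S_r}$, where $\emptyset=S_0\subset S_1\subset\dots\subset S_r=S$.
After a small translation of the whole curve, the endpoints of these segments have unique maximizers $u=w^0,w^1,\dots,w^r=v$.
By Lemma~\ref{lem:ray},
\[
\delta(u,v)\le\sum_{j=1}^r\one_{S_j}(w^j-w^{j-1})=\one_Sv-\sum_{j=1}^r\one_{S_j\setminus S_{j-1}}w^{j-1}\le\one_Sv .
\]
The second bound follows by reflecting all coordinates.
\end{proof}

Let $D$ be the largest $\ell_1$-distance from a vertex of the cube $[0,k]^d$ to $P$.

\begin{lemma}\label{lem:corner}
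We have $\delta(P)\le kd-D$.
\end{lemma}

\begin{proof}
After reflections, $h(\one)=kd-D$.
Given vertices $u,v$, choose $c,c'$ with $u=x(c)$ and $v=x(c')$ such that their componentwise maximum has a unique maximizer $w$.
By Lemma~\ref{lem:sweep},
\[
\delta(u,w)+\delta(v,w)\le\sum_{i:\,c_i<c'_i}w_i+\sum_{i:\,c_i>c'_i}w_i\le h(\one). \qedhere
\]
\end{proof}

From now on, $X$ is a uniformly random point of $[-1,1]^d$.
The next lemma says that a random segment cannot cross many walls with long edge vectors.

\begin{lemma}\label{lem:random}
Let $\gamma(t)=b(t)+r(t)X$ for $t$ in a compact interval, where $b$ and $r$ are affine functions and $r>0$.
Then $\gamma$ is almost surely in general position and, for every continuous function $\omega\ge0$,
\[
\E\sum_{\text{crossings}}\omega(t)\frac{\|g\|^2}{\dot\gamma g}\ \le\ \frac{kd}{2}\int\frac{\omega(t)}{r(t)}\,dt .
\]
\end{lemma}

\begin{proof}
The values of $X$ for which $\gamma$ is not in general position form a set of dimension at most $d-1$.

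For each wall $W$, let $g^W$ be its edge vector, with either sign.
Let $K$ be a cube of side $s$ with edges parallel to the axes.
Along a line with direction $e^i$ the $i$-th coordinate of the maximizer is non-decreasing, so the walls crossed by almost every such line satisfy $\sum|g^W_i|\le k$.
Projecting along $e^i$ multiplies the $(d-1)$-dimensional volume on $W$ by $|g^W_i|/\|g^W\|$.
We integrate over all the lines that meet $K$ and sum over $i$, and obtain
\begin{equation}\label{eq:cube}
\sum_W\|g^W\|\vol_{d-1}(W\cap K)\le kd\,s^{d-1}.
\end{equation}

Let $K_t=b(t)+r(t)[-1,1]^d$.
The segment $\gamma$ meets $W$ at time $t$ in the point $y\in W\cap K_t$ exactly when $X=(y-b(t))/r(t)$.
The Jacobian of this map $(t,y)\mapsto X$ is $r(t)^{-d}|\dot\gamma g^W|/\|g^W\|$.
Hence $W$ contributes
\[
\int\omega(t)\,(2r(t))^{-d}\,\|g^W\|\vol_{d-1}(W\cap K_t)\,dt
\]
to the expectation. Now sum over $W$ and use~\eqref{eq:cube} with $s=2r(t)$.
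\end{proof}

We now prove the three bounds in turn.

\begin{proof}[Proof of Theorem~\ref{th:main}(i)]
For a pair $u,v$ of vertices, let
\[
z=u+v-k\one,\qquad \varphi(z)=\sum_{i=1}^d\big(k-\max\{|z_i|,1\}\big).
\]
Since $0\le\varphi(z)\le(k-1)d$, it suffices to show that $\delta(u,v)\le\varphi(z)$.
We use induction on $d$, the case $d=0$ being trivial.

Suppose that $z\ne0$, and let $a\in\{0,\pm1\}^d$ be the sign vector of $z$.
A \emph{move} replaces $u$ or $v$ by a neighbor with a larger value of $ax$.
If its edge vector is $g$, then $z$ becomes $z'=z+g$, which is non-zero because $az'>0$.
For every $i$ we have
\begin{equation}\label{eq:move}
\max\{|z'_i|,1\}\ge\max\{|z_i|,1\}+a_ig_i ,
\end{equation}
so $\varphi(z')\le\varphi(z)-ag\le\varphi(z)-1$.
If no move is possible, then $u$ and $v$ lie on the face that maximizes $ax$.
On this face we may delete any coordinate $i$ with $a_i\ne0$, and the induction hypothesis gives
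\begin{equation}\label{eq:stuck}
\delta(u,v)\le\varphi(z)-(k-|z_i|).
\end{equation}
By induction on $\varphi(z)$, it follows that $\delta(u,v)\le\varphi(z)$ whenever $z\ne0$.

Call a pair \emph{tight} if $z\neq0$ and $\delta(u,v)=\varphi(z)$.
A move from a tight pair leads to a tight pair, has $ag=1$, and gives equality in~\eqref{eq:move} for every $i$.
Thus the non-zero entries of $z$ stay non-zero and keep their signs, and the zero entries become $0$ or $\pm1$.

\begin{claim}\label{c:tight}
If a pair is tight, then no entry of $z$ equals $\pm1$.
\end{claim}

\begin{cpf}
Take a counterexample $u,v$ for which the support $S$ of $z$ is as large as possible.
After reflections, $a=\one_S$.
No sequence of moves enlarges the support, since the first enlargement would give a counterexample with larger support.
Hence in every sequence of moves, each edge vector $g$ is supported in $S$ and has $\one_Sg=1$.
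A maximal sequence ends in a tight pair, for which~\eqref{eq:stuck} forces $z_i=k$ for all $i\in S$.
So the maximizers of $\one_Sx$ over $P$ have $x_i=k$ for all $i\in S$.

We show that $u_i\ge k-1$ for all $i\in S$.
Suppose not.
Among the vertices that $u$ can reach by moves, including $u$, choose one, say $w$, such that $w_j\le k-2$ for some $j\in S$, and such that $\one_Sw$ is largest.
Let $T=\{i\in S:w_i<k\}$, and take a generic $c$ with $x(c)=w$.
Increase $t$ from $0$, and follow the maximizer of $c+t\one_S$ over the face of $P$ on which the coordinates in $S$ that have already reached $k$ stay equal to $k$.
This gives a sequence of moves, made at distinct times, at the end of which all coordinates in $S$ equal $k$.

By the choice of $w$, every later vertex has $x_i\ge k-1$ on $S$.
So the sum $\sum_{i\in T}(k-x_i)$ is at least $|T|+1$ at $w$, and at most $|T|$ at the next vertex.
It drops by exactly one in each move.
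Therefore the first move has edge vector $e^j$ and leads to a vertex with $x_i=k-1$ on $T$, and each later move raises one coordinate in $T$ to $k$.
Thus the edge vector $e^j$ occurs twice.
This is impossible, as it can occur only at the time $t=-c_j$.

The same argument applies to $v$. Hence $z_i\ge k-2\ge2$ for all $i\in S$, a contradiction.
\end{cpf}

Finally, let $z=0$ and $u\ne v$, and let $u'$ be a neighbor of $u$.
The pair $u',v$ has a non-zero vector $z'$.
If $z'$ has an entry $\pm1$, then $\delta(u',v)<\varphi(z')$ by Claim~\ref{c:tight}.
Otherwise $\varphi(z')<(k-1)d$.
In both cases $\delta(u',v)\le(k-1)d-1$, so $\delta(u,v)\le(k-1)d=\varphi(0)$.
\end{proof}

For the second bound, we first treat vertices that maximize vectors of opposite signs.
If $D$ is large we use Lemma~\ref{lem:corner}, and if $D$ is small we use a random segment.

\begin{lemma}\label{lem:opposite}
Let $u=x(c)$ and $v=x(c')$, where all entries of $c$ are negative and all entries of $c'$ are positive.
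Then $\delta(u,v)\le kd-\frac{5k-6}{44}\,d$.
\end{lemma}

\begin{proof}
Let $\gamma(t)=X+t\one$ and $\omega(t)=1-|t|/2$ for $t\in[-2,2]$.
Put $p=x(\gamma(-2))$ and $q=x(\gamma(2))$.
After scaling, $c\le\gamma(-2)$ and $\gamma(2)\le c'$, so Lemma~\ref{lem:sweep} gives $\delta(u,p)\le\one p$ and $\delta(q,v)\le kd-\one q$.
For each crossing of $\gamma$ let $\sigma=\one g\ge1$.
The number of crossings is $\one(q-p)-\sum(\sigma-1)$, and so
\begin{equation}\label{eq:saving}
\delta(u,v)\le kd-\sum\omega(t)(\sigma-1).
\end{equation}
Let $\chi=1$ if $g$ is a unit vector, and $\chi=0$ otherwise. Then
\begin{equation}\label{eq:key}
\sigma-1\ \ge\ \frac35\,\sigma-\frac15\,\frac{\|g\|^2}{\sigma}-\frac25\,\chi .
\end{equation}
Indeed, this is clear for $\sigma\ge3$.
If $\sigma=2$ then $\|g\|^2\ge2$, and if $\sigma=1$ then either $g$ is a unit vector or $\|g\|^2\ge3$.

We estimate the three terms on the right of~\eqref{eq:key}.
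The slope of the convex function $h(\gamma(t))$ jumps by $\sigma$ at each crossing, so
\[
\sum\omega(t)\sigma=\tfrac12h(X+2\cdot\one)+\tfrac12h(X-2\cdot\one)-h(X).
\]
By Jensen's inequality, the first two terms have total expectation at least $h(\one)+h(-\one)\ge kd-2D$.
Also $\E h(X)\le k\sum_i\E\max\{X_i,0\}=kd/4$.
Hence $\E\sum\omega(t)\sigma\ge\frac34kd-2D$.
Next, Lemma~\ref{lem:random} gives $\E\sum\omega(t)\|g\|^2/\sigma\le kd$.
Lastly, the edge vector $e^i$ can occur only at the time $t=-X_i$, so $\E\sum\omega(t)\chi\le\frac34d$.

Taking expectations in~\eqref{eq:saving}, we obtain
\[
\delta(u,v)\le\tfrac34kd+\tfrac65D+\tfrac3{10}d .
\]
The lemma follows by adding $\frac5{11}$ times this inequality to $\frac6{11}$ times the inequality $\delta(u,v)\le kd-D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(ii)]
Let $u=x(c)$ and $v=x(c')$, with $c$ and $c'$ generic.
After reflections, all entries of $c'$ are positive.
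Let $I=\{i:c_i>0\}$, $J=\{i:c_i<0\}$ and $\Delta=kd-\delta(u,v)$.

\begin{claim}
We have $\Delta\ge\frac{5k-6}{44}|J|$.
\end{claim}

\begin{cpf}
We fix the coordinates in $I$ one at a time, as in~\cite{KO}.
Let $F$ be the current face, initially $P$, and let $\bar u,\bar v$ be the maximizers of $c,c'$ over $F$.
Given $i\in I$, add a large multiple of $e^i$ to both vectors if $\bar u_i+\bar v_i\ge k$, and a large multiple of $-e^i$ otherwise.
By Lemma~\ref{lem:ray}, at most $k$ steps in total lead to the maximizers of $c$ and $c'$ over a face of $F$ on which $x_i$ is constant.
After at most $k|I|$ steps, the current face is a lattice polytope in $[0,k]^J$ to which Lemma~\ref{lem:opposite} applies.
\end{cpf}

\begin{claim}
We have $\Delta\ge k|I|/3$.
\end{claim}

\begin{cpf}
For a small vector $\eta$, chosen so that the maximizers are unique, let $p=x(\one_I-\one_J+\eta)$ and $q=x(\one+\eta)$.
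Then $q$ maximizes $\one x$, and after scaling $c'\ge\one+\eta$.
So Lemma~\ref{lem:sweep} gives $\delta(q,v)\le kd-\one q\le D$.
Reflecting the coordinates in $J$, we get $\delta(u,p)\le D$ in the same way.
By Lemma~\ref{lem:ray}, $\delta(p,q)\le k|J|$.
Thus $\Delta\ge k|I|-2D$, while $\Delta\ge D$ by Lemma~\ref{lem:corner}.
\end{cpf}

For $k\ge3$, the two claims give
\[
d=|I|+|J|\le\Big(\frac3k+\frac{44}{5k-6}\Big)\Delta\le\frac{12}{k-1}\,\Delta ,
\]
where the last inequality follows from $k^2+5k-18\ge0$.
Hence $\delta(u,v)\le kd-\frac{k-1}{12}d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(iii)]
We may assume that $d\ge2$ and, by Lemma~\ref{lem:full}, that $P$ is full-dimensional.
Implied constants depend only on $d$.
By the triangle inequality, it suffices to show that $\E\,\delta(u,x(X))=O(k^{d/(d+1)})$ for every vertex $u$.

By Cramer's rule, each facet of $P$ has an integral outer normal with entries of absolute value at most $(d-1)!\,k^{d-1}$.
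Let $\bar c$ be the sum of $d$ linearly independent normals of this kind at $u$.
Then $\bar c(u-w)\ge1$ for every other vertex $w$.
Put $c=\bar c/\|\bar c\|_\infty$ and $\rho=1/(d\cdot d!\,k^d)$.
It follows that $x(y)=u$ whenever $\|y-c\|_\infty<\rho$.

Let $\gamma(t)=(1-t)c+tX$ for $t\in[0,1]$.
Since $\|\dot\gamma\|_\infty\le2$, there is no crossing before time $\rho/2$.
The remaining times are covered by $O(\log 2k)$ intervals $[T/2,T]$, with $T=1,\frac12,\frac14,\dots$.
Fix one of these intervals and a number $R\ge1$.

We have $\dot\gamma g\le2\sqrt d\,\|g\|$, so Lemma~\ref{lem:random} gives $\E\sum\|g\|=O(k)$ on this interval.
Thus the expected number of crossings with $\|g\|>R$ is $O(k/R)$.
A crossing with $\|g\|\le R$ satisfies $|cg|=t\,|\dot\gamma g|\le2\sqrt d\,TR$.
As some entry of $c$ is $\pm1$, there are at most $(2R+1)^{d-1}(4\sqrt d\,TR+1)$ integral vectors $g$ with these two properties, and each of them occurs at most once.

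Choosing $R=\min\{(k/T)^{1/(d+1)},k^{1/d}\}$, we find that the expected number of crossings in $[T/2,T]$ is
\[
O\big(k/R+TR^d+R^{d-1}\big)=O\big(T^{1/(d+1)}k^{d/(d+1)}+k^{(d-1)/d}\big).
\]
The sum over all intervals is $O(k^{d/(d+1)}+k^{(d-1)/d}\log2k)=O(k^{d/(d+1)})$.
\end{proof}

\section{Proof of the lower bound}\label{sec:lower}

We construct a polytope through its support function.
The coordinate sum will grow by almost $kd$ between two of its vertices, and by at most $2$ along an edge.
To beat the zonotopes, we must force many steps that raise the sum by only $1$ and are not parallel to a coordinate axis.
Each copy of the following function forces one such step.

For $t\in\R^9$, let $G(t)$ be the maximum of the ten linear forms
\[
\begin{array}{lcl}
\ell_0=0, &\qquad& \ell_9=t_1+3t_3+t_5+3t_7+t_9,\\
\ell_2=t_1+t_4, && \ell_7=t_1+3t_3+t_5-t_6+3t_7,\\
\ell'_2=t_1-t_2+2t_3, && \ell'_7=t_1+3t_3+t_5+t_7+t_8,\\
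\ell_3=t_1+t_3+t_5, && \ell_6=t_1+3t_3+2t_7,\\
\ell_4=t_1+2t_3+t_7, && \ell_5=t_1+2t_3+t_5+t_7.
\end{array}
\]
The subscript of a form is the sum of its coefficients, which we call its \emph{level}.
We consider $G$ only on the open cone $t_1>\dots>t_9$.
A form is \emph{active} at $t$ if it attains the maximum, and two forms are \emph{adjacent} if the regions of this cone where they are active share a facet.

Let $t^*=(-t_9,\dots,-t_1)$.
If $\ell$ and $\ell^*$ are the two forms in one row of the list, then $\ell^*(t)=\ell_9(t)+\ell(t^*)$.
So $\ell$ is active at $t^*$ if and only if $\ell^*$ is active at $t$.
We refer to this as the \emph{symmetry} of $G$.

\begin{lemma}\label{lem:gadget}
\begin{enumerate}
\item[(a)] The levels of two adjacent forms differ by at most $2$.
Their difference involves either at least three variables, or exactly one of the pairs $\{t_1,t_4\}$, $\{t_2,t_7\}$, $\{t_3,t_7\}$, $\{t_3,t_8\}$, $\{t_6,t_9\}$.
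\item[(b)] Let $\ell$ be active at $t$.
If $t_i+t_1<0$, then $t_i$ does not occur in $\ell$.
If $t_i+t_9>0$, then $t_i$ has the same coefficient in $\ell$ as in $\ell_9$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu=t_3+t_7$. We have $\ell_5=\ell_3+\mu$, $\ell_6=\ell_4+\mu$, and
\[
\ell_7=\ell_5+\mu-(t_6-t_7),\qquad \ell'_7=\ell_5+\mu-(t_7-t_8),\qquad \ell_9=\ell_5+\mu+t_7+t_9 .
\]
If $\mu\le0$, then $t_7<0$, and so $\ell_7,\ell_7',\ell_9$ are not active.
If $\mu<0$, then $\ell_5,\ell_6$ are not active either.

(a) By the above and by symmetry, only $\ell_3,\dots,\ell_6$ can be active when $\mu=0$.
So two forms that are adjacent along the hyperplane $\mu=0$ differ by $\pm\mu$.
By symmetry, it remains to consider two forms that are both active at a point with $\mu<0$.

If $\ell_0$ is active, then $\ell_2\le0$ and $\ell_2'\le0$, and the latter gives $t_3<0$.
Hence $\ell_3<\ell_2\le0$ and $\ell_4<\ell_2\le0$, so $\ell_3$ and $\ell_4$ are not active.
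The other eight pairs among $\ell_0,\ell_2,\ell'_2,\ell_3,\ell_4$ have levels differing by at most $2$.
Up to sign, their differences are
\begin{gather*}
t_1+t_4,\qquad t_2+t_7,\qquad t_1-t_2+2t_3,\qquad t_2-2t_3+t_4,\\
t_3-t_4+t_5,\qquad t_2-t_3+t_5,\qquad 2t_3-t_4+t_7,\qquad t_3-t_5+t_7 .
\end{gather*}

(b) By symmetry it suffices to prove the first statement.
We check that if $\ell\neq\ell_0$ is active and $t_j$ is the last variable occurring in $\ell$, then $t_1+t_j\ge0$.
\begin{itemize}
\item For $\ell_2$ and $\ell_2'$, this follows from $\ell\ge0$.
\item For $\ell_3$, the inequality $\ell_3\ge\ell_2$ gives $t_3>0$, and then $\ell_3\ge\ell_2'$ gives $t_2+t_5>0$.
\item For $\ell_4$, we have $t_2+t_7=\ell_4-\ell_2'\ge0$.
\item For $\ell_5,\ell_6,\ell_7$, we have $t_3+t_7=\mu\ge0$.
\item For $\ell'_7$, we have $t_3+t_8=\ell_7'-\ell_5\ge0$.
\item For $\ell_9$, we have $t_6+t_9=\ell_9-\ell_7\ge0$.\qedhere
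\end{itemize}
\end{proof}

Let $H$ be the graph formed by a triangle on $\{1,5,9\}$ and a complete graph on $\{2,4,6,8\}$.
It has nine edges, and none of them is a pair listed in Lemma~\ref{lem:gadget}(a).
Writing $y_+=\max\{y,0\}$, we define
\[
Z(t)=G(t)+\sum_{ij\in H}(t_i+t_j)_+ .
\]
The gradient $\zeta$ of $Z$ at a generic point of the cone has the following properties.
\begin{enumerate}
\item[(Z1)] $-1\le\zeta_i\le4$ for all $i$.
\item[(Z2)] $\zeta_i=0$ if $t_i+t_1<0$, and $\zeta_i=3$ if $t_i+t_9>0$.
\item[(Z3)] $\zeta_1\le|\{j\ge2:t_1+t_j>0\}|$.
\end{enumerate}
Property (Z1) is read off from the list of forms.
Property (Z2) follows from Lemma~\ref{lem:gadget}(b), since the degree of $i$ in $H$ and the coefficient of $t_i$ in $\ell_9$ add up to $3$.
For (Z3), the edges of $H$ contribute to $\zeta_1$ through $j=5$ and $j=9$.
The function $G$ contributes $1$ only if the active form is not $\ell_0$.
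That form involves some $t_j$ with $j\ge3$, so $t_1+t_2>0$ by Lemma~\ref{lem:gadget}(b).

We now assemble many copies of $Z$.
A \emph{height} on a polytope is a function on its vertices that changes by at most one along each edge.
The difference between two values of a height is a lower bound on the diameter.

\begin{lemma}\label{lem:Q}
Let $M\ge1$ and $n=59M+50$.
There are a lattice polytope $Q\subseteq[0,53]^n$ and a height $\pi$ on $Q$ with the following properties.
The height does not change along edges parallel to a coordinate axis.
It equals $0$ at the maximizer of every generic negative vector, and $\frac{53}{2}n+\frac M2-225$ at the maximizer of every generic positive vector.
\end{lemma}

\begin{proof}
Cut $\{1,\dots,n\}$ into consecutive intervals $B_0,A_1,B_1,\dots,A_M,B_M$.
Each $A_s$ consists of nine indices $a_s^1<\dots<a_s^9$.
Each $B_s$ consists of ten consecutive \emph{blocks} $B_s^0,\dots,B_s^9$ of five indices.
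Let $\Gamma$ be the graph that joins
\begin{itemize}
\item two distinct indices in $B_s^b$ and $B_s^{b'}$ whenever $b+b'\ne9$ (possibly $b=b'$);
\item the index $a_s^p$ to all indices in the blocks $B_{s-1}^b$ with $b\ge p$ and in the blocks $B_s^b$ with $b<p$.
\end{itemize}
It has $1100(M+1)+450M$ edges. Consider the convex function
\[
f(c)=\sum_{ij\in\Gamma}(c_i+c_j)_++\sum_{s=1}^MZ(c_{A_s})+\sum_{b=0}^9(9-b)\sum_{i\in B_0^b}c_i ,
\]
where $c_{A_s}$ is the restriction of $c$ to $A_s$.
Let $c^\downarrow$ be the vector $c$ sorted in non-increasing order.

\begin{claim}
The function $c\mapsto f(c^\downarrow)$ is the support function of a lattice polytope $Q\subseteq[0,53]^n$.
\end{claim}

\begin{cpf}
The function is continuous, positively homogeneous and piecewise linear with integral gradients.
It is convex on the cone $c_1\ge\dots\ge c_n$ and on each permuted copy of this cone.
Convexity of such a function can be checked across cells of codimension one.
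So take a point $c$ on the facet $c_i=c_{i+1}$ of the cone that lies on no other rational hyperplane, and let $x$ be the gradient of $f$ at nearby interior points.
On the other side of the facet, $x_i$ and $x_{i+1}$ are exchanged.
We must therefore show that $x_i\ge x_{i+1}$.

For a set $S$ of indices, let $\nu(S)=|\{j\in S:c_i+c_j>0\}|$.
Note that $\nu(i)=\nu(i+1)$, and that $\nu(j)$ is non-increasing in $j$.
Put $\nu(a_0^p)=1$ and $\nu(a_{M+1}^p)=0$; the first convention accounts for the linear term of $f$.
For $j\in\{i,i+1\}$ we have
\begin{align}
x_j&=\nu(B_s\setminus B_s^{9-b})-\nu(j)+\sum_{p>b}\nu(a_s^p)+\sum_{p\le b}\nu(a_{s+1}^p)&&\text{if }j\in B_s^b,\label{eq:block}\\
x_j&=\sum_{b\ge p}\nu(B_{s-1}^b)+\sum_{b<p}\nu(B_s^b)+\zeta_p&&\text{if }j=a_s^p,\notag
\end{align}
where $\zeta$ is the gradient of the copy of $Z$ on $A_s$.
There are five cases.

\emph{1. Both indices lie in the same block.} Then $x_i=x_{i+1}$.

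\emph{2. $i\in B_s^b$ and $i+1\in B_s^{b+1}$.} Then
\[
x_i-x_{i+1}=\nu(B_s^{8-b})-\nu(B_s^{9-b})+\nu(a_s^{b+1})-\nu(a_{s+1}^{b+1})\ge0 .
\]

\emph{3. $i=a_s^p$ and $i+1=a_s^{p+1}$.} Then
\[
x_i-x_{i+1}=\nu(B_{s-1}^p)-\nu(B_s^p)+\zeta_p-\zeta_{p+1}.
\]
If $\nu(A_s)\in\{0,9\}$, then $\zeta_p=\zeta_{p+1}$ by (Z2), and the difference is non-negative.
Otherwise $\nu(B_{s-1}^p)=5$ and $\nu(B_s^p)=0$, and we use (Z1).

\emph{4. $i\in B_{s-1}^9$ and $i+1=a_s^1$.} Then
\[
x_i-x_{i+1}=\nu(A_s\setminus\{a_s^1\})-\nu(B_s^0)-\zeta_1 .
\]
If $\nu(A_s)=9$, this is at least $8-5-3=0$ by (Z2).
Otherwise $\nu(B_s^0)=0$, and we use (Z3).

\emph{5. $i=a_s^9$ and $i+1\in B_s^0$.}
The graphs $\Gamma$ and $H$ are invariant under reversal of the indices.
By the symmetry of $G$, replacing $c$ by $(-c_n,\dots,-c_1)$ replaces $x$ by $(53-x_n,\dots,53-x_1)$.
This reduces the case to the previous one.

Thus $f(c^\downarrow)$ is the support function of a lattice polytope $Q$, which is invariant under permutations of the coordinates.
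The vertex $x$ that maximizes a generic decreasing vector is the gradient of $f$ there, and it satisfies $x_1\ge\dots\ge x_n$.
Counting the terms in~\eqref{eq:block} gives $x_1\le44+9=53$ and $x_n\ge0$.
\end{cpf}

For a generic decreasing vector $c$, let $\lambda_s$ be the level of the form active at $c_{A_s}$.
Let $N$ be the number of edges $ij$ with $c_i+c_j>0$, in $\Gamma$ and in the $M$ copies of $H$.
We define
\[
\pi(c)=N+\sum_{s=1}^M\lceil\lambda_s/2\rceil ,
\]
and we put $\pi(c)=\pi(c^\downarrow)$ for every generic $c$.
If two generic decreasing vectors have the same maximizer over $Q$, then $f$ is linear on the segment between them, and hence so is each of its convex summands.
So $\pi(c)$ depends only on the maximizer of $c$, and we regard $\pi$ as a function on the vertices of $Q$.

\begin{claim}
The function $\pi$ is a height, and it does not change along edges parallel to a coordinate axis.
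\end{claim}

\begin{cpf}
Consider the wall of an edge of $Q$.
If it lies in a hyperplane $c_i=c_j$, then the ends of the edge are permutations of each other, and $\pi$ does not change.
Otherwise, after a permutation, we can cross the wall inside the open cone $c_1>\dots>c_n$, at a point that lies on no other rational hyperplane.

The non-linear summands of $f$ are the $M$ copies of $G$ and the terms $(c_i+c_j)_+$, whose pairs $ij$ are distinct.
The graph $\Gamma$ has no edge inside any $A_s$.
By Lemma~\ref{lem:gadget}(a) and the choice of $H$, no two summands break along the same hyperplane in this cone.
So exactly one summand changes its gradient.
Either $N$ changes by one, or a single $\lambda_s$ changes by at most two.
In both cases $\pi$ changes by at most one, and the edge vector has at least two non-zero entries.
\end{cpf}

If $c$ is negative, then $N=0$, and every $\lambda_s$ is $0$ by Lemma~\ref{lem:gadget}(b).
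If $c$ is positive, then every edge is counted in $N$, and every $\lambda_s$ is $9$.
In the latter case
\[
\pi=1100(M+1)+450M+9M+5M=1564M+1100=\tfrac{53}2n+\tfrac M2-225. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Each edge of a Minkowski sum is a sum of vertices and mutually parallel edges of the summands.
Suppose that each summand has a height, and that edges of different summands along which the heights change are never parallel.
Then the sum of the heights is a height on the Minkowski sum.
We give a segment $[0,g]$ the height $0$ at $0$ and $1$ at $g$.

Take $M=451$ in Lemma~\ref{lem:Q}, so that $n=26659$, and let
\[
P=Q+[0,e^1]+\dots+[0,e^n]\subseteq[0,54]^n .
\]
Comparing the maximizers of a generic negative vector and a generic positive vector, we get
\[
\delta(P)\ge\tfrac{53}2n+\tfrac12+n>\tfrac{55}2n .
\]
This proves the first statement.

For the second, take $M=1000$ and $n=59050$.
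The height of $Q$ then increases by $(\frac{53}2+\varepsilon)n$, where $\varepsilon=275/59050>1/250$.
Write $k-1=53m+r$ with $m\ge1$ and $0\le r\le52$, and note that $m\ge k/106$.
Let $q>nm$ be even, and index $nq$ coordinates by $\{1,\dots,n\}\times\Z_q$.
For $\alpha\in\Z_q$ and $\beta\in\{0,\dots,m-1\}$, let
\[
L_{\alpha,\beta}=\{(i,\alpha+i\beta):i=1,\dots,n\}.
\]
Each coordinate lies in $m$ of these sets.
Two of them share at most one coordinate, since $q>nm$.

Let $P$ be the Minkowski sum of
\begin{itemize}
\item a copy of $Q$ in the coordinates $L_{\alpha,\beta}$, for each $\alpha$ and $\beta$;
\item the segments $[0,e^j+e^{j'}]$, for the edges $jj'$ of an $r$-regular graph on each set $\{i\}\times\Z_q$;
\item the $nq$ segments $[0,e^j]$.
\end{itemize}
Then $P\subseteq[0,k]^{nq}$.
If the height changes along an edge of a copy of $Q$, then the edge vector has at least two non-zero entries, all in one set $L_{\alpha,\beta}$.
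So this edge is not parallel to an edge of any other summand.
Therefore
\[
\delta(P)\ge\Big(m\Big(\frac{53}2+\varepsilon\Big)+\frac r2+1\Big)nq\ge\Big(\frac{k+1}2+2\cdot10^{-5}k\Big)nq .
\]
Given $d\ge Ck$, let $q$ be the largest even integer with $nq\le d$, so that $nq>d-2n$.
If the absolute constant $C$ is large enough, then $q>nm$ and the stated bound follows.
\end{proof}

\section{Further directions}

By taking cartesian products, $\delta_k^d$ is superadditive in $d$, so $\lim_{d\to\infty}\delta_k^d/(kd)$ exists.
For $k\ge54$, our results place this limit between $\frac12+\frac1{2k}+10^{-5}$ and $\frac{11}{12}+\frac1{12k}$.
We have not determined it, and we have not tried to optimize either constant or the size of the counterexample.

We do not improve the bound of~\cite{DP} for $k=3$.
The proof of Theorem~\ref{th:main}(i) uses $k\ge4$ only in the last line of Claim~\ref{c:tight}.
An extension to $k=3$ would give $\delta_3^d=2d$ for $d\ge2$, the value predicted in~\cite{DMO}.
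More generally, the smallest $k$ for which the inequality $\delta_k^d\le(k+1)d/2$ fails lies between $3$ and $54$.

Finally, in fixed dimension we obtain the order of growth of $\delta_k^d$, but not its leading constant.
For $d\ge3$, it remains open whether zonotopes are asymptotically optimal as $k\to\infty$.

\end{document}
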